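\documentclass{amsart}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of weighted Fourier inequalities]{A short proof of the Rastegari--Sinnamon weighted Fourier inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sufficient conditions of Rastegari and Sinnamon for the Fourier transform to map a weighted $L^p$ space into a weighted $L^q$ space are given a short proof. It starts from Plancherel's theorem and quotes no interpolation theorem and no theorem on weighted Hardy inequalities. The two most general of their a priori weight conditions are shown to reduce to ordinary $B_p$ conditions, which removes the main computation from the original argument. Their counterexample for $1<q<2<p$ is also recovered, in every dimension, from a complex Gaussian.
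\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer and let $U$ and $W$ be weights on $\R^n$, that is, measurable functions with values in $[0,\infty]$. What must be assumed about the sizes of $U$ and $1/W$ to guarantee that, for some finite $C$,
\begin{equation}\label{Fourier}
\|\hat f\|_{q,U}\le C\|f\|_{p,W},\qquad f\in L^1(\R^n)?
\end{equation}
Here $1<p<\infty$, $0<q<\infty$, and
\[
\hat f(y)=\int_{\R^n}e^{-2\pi ix\cdot y}f(x)\,dx,\qquad
\|g\|_{p,V}=\bigg(\int|g|^pV\bigg)^{1/p}.
\]
We write $p'=p/(p-1)$ and agree that $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$.

For $p\le q$, answers in terms of rearrangements go back to Heinig \cite{H}, Jurkat and Sampson \cite{JS}, and Muckenhoupt \cite{M}. The range $q<p$ was taken up in \cite{BHJ,BH}, and then by Rastegari and Sinnamon \cite{RS}. More recently, Saucedo and Tikhonov \cite{ST} characterized (\ref{Fourier}) for radially monotone weights, using the Jodeit--Torchinsky inequality \cite{JT}, factorization, and characterizations of several Hardy-type inequalities. We do not reprove their result. Our purpose is to give a short, elementary proof of the two main theorems of \cite{RS}.

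Let $g^*(t)=\inf\{\lambda>0:|\{|g|>\lambda\}|\le t\}$ be the non-increasing rearrangement of $g$, and put
\[
u=U^*,\qquad 1/w=(1/W)^*,\qquad \sigma=w^{1-p'}.
\]
Both $u$ and $\sigma$ are non-increasing. We need two textbook consequences of the layer cake formula; see \cite{BS} for background. \emph{Hardy's lemma} says that if $\phi,\psi\ge0$ and $\int_0^x\phi\le\int_0^x\psi$ for all $x>0$, then $\int_0^\infty\phi v\le\int_0^\infty\psi v$ for all non-increasing $v\ge0$. The \emph{Hardy--Littlewood inequality} and its reverse form give
\begin{equation}\label{HL}
\|\hat f\|_{q,U}\le\|(\hat f)^*\|_{q,u},\qquad \|f^*\|_{p,w}\le\|f\|_{p,W},\qquad f\in L^1(\R^n).
\end{equation}
(For the reverse form it is enough to take $f=\chi_E$ with $|E|<\infty$, and then $\int_EW\ge\int_0^\infty(|E|-|\{W<\lambda\}|)_+\,d\lambda=\int_0^{|E|}w$.)

The aim in \cite{RS}, as in the earlier papers, is to deduce (\ref{Fourier}) from the Hardy inequality
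\begin{equation}\label{Hardy}
\bigg(\int_0^\infty\bigg(\int_0^{1/x}g\bigg)^qu(x)\,dx\bigg)^{1/q}\le C_1\|g\|_{p,w},\qquad g\ge0.
\end{equation}
Their first theorem does so under any one of eight a priori conditions. Its proof quotes two theorems from \cite{JT}. For the most general condition it goes on to smooth $f^*$, differentiate $(\int_0^{1/x}f^*)^q$, prove a monotonicity property of the derivative in two cases, and transfer the hypothesis to that derivative through an iterated integral. We show that this computation can be dropped. By a simple absorption, the most general condition implies the apparently stronger condition $u\in B_{q/2}$. The rest of both theorems then comes from splitting $f$ into two pieces.

Section \ref{Reduction} contains the two theorems and their complete proofs. In Section \ref{Explicit} the explicit weight conditions of \cite{RS} are read off from them. Section \ref{Example} gives a short proof that (\ref{Hardy}) alone does not imply (\ref{Fourier}) when $1<q<2<p$. Results of \cite{RS} are numbered as in the arXiv version.

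\section{Reduction to Hardy inequalities}\label{Reduction}

Benedetto and Heinig \cite{BH} showed that (\ref{Hardy}) suffices when $q\ge2$ and, by duality, when $q>1$ and $p\le2$. The other six conditions below are those of \cite[Theorem 2.1]{RS}. To state them, write
\[
T_sv(y)=\int_y^\infty\Big(\frac yx\Big)^sv(x)\,dx,
\]
and recall that $v\in B_s$ means $T_sv(y)\le\beta\int_0^yv$ for some finite $\beta$ and all $y>0$. The assumption $q<p$, made in \cite{RS}, will not be needed.

\begin{thm}\label{Thm1}
Let $1<p<\infty$ and $0<q<\infty$, and assume (\ref{Hardy}). Then each of the following implies (\ref{Fourier}):
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $q\ge2$;
\item\label{b} $q>1$ and $p\le2$;
\item\label{c} $T_{q/2}u(y)\le\beta\big(\int_0^yu+T_{\max(1,q)}u(y)\big)$ for some finite $\beta$ and all $y>0$;
\item\label{d} $u\in B_{q/2}$;
\item\label{e} $q>1$ and $t^{2-q}u(t)$ is non-increasing;
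\item\label{f} $q>1$ and $T_{p'/2}\sigma(y)\le\beta\big(\int_0^y\sigma+T_{p'}\sigma(y)\big)$ for some finite $\beta$ and all $y>0$;
\item\label{g} $q>1$ and $\sigma\in B_{p'/2}$;
\item\label{h} $q>1$ and $t^{2-p'}\sigma(t)$ is non-increasing.
\end{enumerate}
\end{thm}

The second theorem, \cite[Theorem 2.2]{RS}, replaces the a priori condition by a further Hardy-type inequality. Its version with $J$ originates in \cite{BHJ}. For $f\in L^1(\R^n)$ and $x>0$ set
\begin{alignat*}{2}
h(x)&=(\hat f)^*(x),&\qquad R(x)&=\bigg(\frac1x\int_{1/x}^\infty(f^*)^2\bigg)^{1/2},\\
F(x)&=\int_0^{1/x}f^*,&\qquad J(x)&=\int_{1/x}^\infty(xt)^{-1/2}f^*(t)\,dt.
\end{alignat*}
Note that $h$ and $F$ are non-increasing and bounded by $\|f\|_1$.

\begin{thm}\label{Thm2}
Let $1<p<\infty$ and $0<q<\infty$, and assume (\ref{Hardy}). Assume also that one of
\begin{align}
\|J\|_{q,u}&\le C_2\|f^*\|_{p,w},\qquad f\in L^1(\R^n),\label{HardyJ}\\
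\|R\|_{q,u}&\le C_3\|f^*\|_{p,w},\qquad f\in L^1(\R^n),\label{HardyR}
\end{align}
holds. Then $\|(\hat f)^*\|_{q,u}\le C\|f^*\|_{p,w}$ for some finite $C$ and all $f\in L^1(\R^n)$, and (\ref{Fourier}) holds.
\end{thm}

We prepare for the proofs with three lemmas. The first is the duality used in \cite{BH} and \cite{RS}.

\begin{lem}\label{Duality}
Let $1<p,q<\infty$. Replacing $(p,q,W,U)$ by $(q',p',U^{1-q'},W^{1-p'})$ replaces $(w,u)$ by $(u^{1-q'},\sigma)$, and leaves the best constants in (\ref{Fourier}) and (\ref{Hardy}) unchanged.
\end{lem}

\begin{proof}
The first claim holds because $(V^s)^*=(V^*)^s$ for $s>0$. By H\"older's inequality and its converse, which needs only bounded test functions of bounded support, the two best constants are the suprema of
\[
\bigg|\iint e^{-2\pi ix\cdot y}f(x)g(y)\,dx\,dy\bigg|\qquad\text{and}\qquad\iint_{st<1}\phi(s)\psi(t)\,ds\,dt.
\]
The first is taken over $f,g\in L^1(\R^n)$ with $\|f\|_{p,W}\le1$ and $\|g\|_{q',U^{1-q'}}\le1$, the second over $\phi,\psi\ge0$ on $(0,\infty)$ with $\|\phi\|_{p,w}\le1$ and $\|\psi\|_{q',u^{1-q'}}\le1$. The replacement only exchanges $f$ with $g$ and $\phi$ with $\psi$.
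\end{proof}

The next lemma contains all the Fourier analysis. The splitting is the usual one for the $K$-functional of $(L^1,L^2)$, see \cite{Ho}, and the comparison of the second and fourth terms is the inequality of Jodeit and Torchinsky \cite[Theorem 4.6]{JT}. Keeping the third term will give Theorem \ref{Thm2} at once.

\begin{lem}\label{Split}
For $f\in L^1(\R^n)$ and $x>0$,
\[
h(x)\le\bigg(\frac1x\int_0^xh^2\bigg)^{1/2}\le F(x)+R(x)\le2\bigg(\frac1x\int_0^xF^2\bigg)^{1/2}.
\]
\end{lem}

\begin{proof}
The first inequality holds because $h$ is non-increasing. Choose a set $S$ of measure $1/x$ with $\{|f|>f^*(1/x)\}\subseteq S\subseteq\{|f|\ge f^*(1/x)\}$, and let $g=f-f\chi_S$. Then $\|f\chi_S\|_1=F(x)$ and $\|g\|_2^2=xR(x)^2$. Hence $|\hat f|\le F(x)+|\hat g|$, so $h(t)\le F(x)+(\hat g)^*(t)$ for all $t$. Taking quadratic means over $0<t<x$ and using $\|\hat g\|_2=\|g\|_2$ gives the second inequality. For the third, note that $xR(x)^2=\int_0^x(f^*(1/t)/t)^2\,dt$, and that both $F(x)$ and $f^*(1/t)/t$ are at most $F(t)$ when $t<x$.
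\end{proof}

The last lemma is the observation that shortens the proof of Theorem \ref{Thm1}.

\begin{lem}\label{Absorb}
Let $0<q<2$ and $\int_0^\infty\min(1,x^{-q})u(x)\,dx<\infty$. Then each of \ref{c} and \ref{e} implies \ref{d}.
\end{lem}

\begin{proof}
Assume \ref{c} and put $\alpha=\max(1,q)$. Since $\alpha\ge q$, the right side of \ref{c} is finite, and so $T_{q/2}u(y)$ is finite. Since $\alpha>q/2$, there is a $K>1$ with $\beta K^{q/2-\alpha}\le1/2$. In the integral $T_\alpha u(y)$, bound $(y/x)^\alpha$ by $1$ for $x\le Ky$ and by $K^{q/2-\alpha}(y/x)^{q/2}$ for $x>Ky$. Then \ref{c} gives
\[
T_{q/2}u(y)\le\beta\int_0^{Ky}u+\frac12T_{q/2}u(y).
\]
As $u$ is non-increasing, $T_{q/2}u(y)\le2\beta\int_0^{Ky}u\le2\beta K\int_0^yu$, which is \ref{d}.

If \ref{e} holds, then $u(x)\le(y/x)^{2-q}u(y)$ for $x>y$, and therefore $T_{q/2}u(y)\le\frac2{2-q}\,yu(y)\le\frac2{2-q}\int_0^yu$.
\end{proof}

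\begin{proof}[Proof of Theorem \ref{Thm1}]
The replacement in Lemma \ref{Duality} turns \ref{b}, \ref{f}, \ref{g}, \ref{h} into \ref{a}, \ref{c}, \ref{d}, \ref{e}, so we need only treat the latter four. We show that
\begin{equation}\label{Compare}
\int_0^\infty h^qu\le M\int_0^\infty F^qu
\end{equation}
with $M$ independent of $f$. This suffices, since (\ref{HL}), and (\ref{Hardy}) with $g=f^*$, then give $\|\hat f\|_{q,U}\le M^{1/q}\|F\|_{q,u}\le M^{1/q}C_1\|f\|_{p,W}$.

Suppose $q\ge2$. By monotone convergence we may take $u$ bounded with bounded support, so that the left side of (\ref{Compare}) is finite. The function $h^{q-2}u$ is non-increasing, and $\int_0^xh^2\le4\int_0^xF^2$ by Lemma \ref{Split}. Hardy's lemma and H\"older's inequality yield
\[
\int_0^\infty h^qu\le4\int_0^\infty F^2h^{q-2}u\le4\bigg(\int_0^\infty F^qu\bigg)^{2/q}\bigg(\int_0^\infty h^qu\bigg)^{1-2/q}.
\]
This is (\ref{Compare}) with $M=2^q$.

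Suppose $q<2$. We may assume that $f\ne0$ and that the right side of (\ref{Compare}) is finite. Since $F(x)\ge F(1)\min(1,1/x)$ and $F(1)>0$, Lemma \ref{Absorb} applies. So \ref{d} holds, with a constant $\beta_0$ that does not depend on $f$. Write $F^q=\int_0^\infty\chi_{(0,y(\lambda))}\,d\lambda$, where $y(\lambda)=|\{F^q>\lambda\}|$. By Lemma \ref{Split} and Minkowski's integral inequality in $L^{2/q}((0,x),dt/x)$,
\[
h(x)^q\le2^q\bigg(\frac1x\int_0^xF^2\bigg)^{q/2}\le2^q\int_0^\infty\min\Big(1,\frac{y(\lambda)}x\Big)^{q/2}\,d\lambda.
\]
Multiply by $u(x)$, integrate in $x$, and apply \ref{d} at $y=y(\lambda)$ to get
\[
\int_0^\infty h^qu\le2^q(1+\beta_0)\int_0^\infty\int_0^{y(\lambda)}u(x)\,dx\,d\lambda=2^q(1+\beta_0)\int_0^\infty F^qu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Lemma \ref{Split} gives $h\le F+R$. Also, for $t>1/x$,
\[
(t/x)^{1/2}f^*(t)\le(xt)^{-1/2}\int_0^tf^*\le F(x)+J(x).
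\]
Multiplying by $(xt)^{-1/2}f^*(t)$ and integrating over $t>1/x$ gives $R^2\le(F+J)J$, so $h\le2F+J$ as well. Now apply $\|\cdot\|_{q,u}$ to the appropriate one of these two bounds for $h$, and use (\ref{Hardy}) with (\ref{HardyR}) or (\ref{HardyJ}). Inequality (\ref{Fourier}) follows by (\ref{HL}).
\end{proof}

The two steps that lead from Lemma \ref{Split} to (\ref{Compare}) are classical. For $q\ge2$ it is the standard majorization argument, and the conclusion is in \cite[Theorem 4.7]{JT}. For $q<2$ it is the standard proof of the Ari\~no--Muckenhoupt inequality \cite{AM} for exponents below one; see \cite{CS,St}. Minkowski's inequality is used for the same purpose in \cite{RS}. For the analogue of (\ref{Compare}) in rearrangement invariant spaces, see \cite{KRS}. We have not seen the implication from \ref{c} to \ref{d} noted before. Its converse is trivial, so these two conditions are equivalent whenever Lemma \ref{Absorb} applies. The same goes for \ref{f} and \ref{g}.

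\section{Explicit conditions on the weights}\label{Explicit}

The summary theorem \cite[Theorem 3.4]{RS} combines the theorems above with published criteria for Hardy-type inequalities. We have no simplification of those criteria to offer, and record the deduction for completeness. Let $0<q<p$, $p>1$ and $1/r=1/q-1/p$. Put $\tilde u(x)=x^{-q/2}u(x)$ and
\begin{align*}
A_1&=\int_0^\infty\bigg(\int_0^xu\bigg)^{r/p}\bigg(\int_0^{1/x}\sigma\bigg)^{r/p'}u(x)\,dx,\\
A_2&=\int_0^\infty\bigg(\int_x^\infty\tilde u\bigg)^{r/p}\bigg(\int_{1/x}^\infty t^{-p'/2}\sigma(t)\,dt\bigg)^{r/p'}\tilde u(x)\,dx,\\
A_3&=\sup\sum_{k\in\mathbb Z}\bigg(\int_{1/x_{k+1}}^{1/x_k}(x_{k+1}-1/t)^{q/2}\tilde u(t)\,dt\bigg)^{r/q}\bigg(\int_0^{x_{k+1}}w\bigg)^{-r/p},\\
A_4&=\int_0^\infty\bigg(\int_x^\infty\tilde u\bigg)^{r/p}\bigg(\int_{1/x}^\infty\bigg(\frac{t-1/x}{\int_0^tw}\bigg)^{\frac p{p-2}}w(t)\,dt\bigg)^{\frac{r(p-2)}{2p}}\tilde u(x)\,dx.
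\end{align*}
The supremum is over increasing positive sequences $(x_k)$, and $A_4$ is used only for $p>2$. The following statements are \cite[Theorem 2.4]{SS} and \cite[Theorem 5.1]{GS} after inversion of the variable, in the form given in \cite[Section 3]{RS}.

\begin{prop}\label{Criteria}
Inequality (\ref{Hardy}) holds if and only if $A_1<\infty$. Inequality (\ref{HardyJ}) holds if $A_2<\infty$. Inequality (\ref{HardyR}) holds if $p\le2$ and $A_3<\infty$, or if $q<2<p$ and $A_3+A_4<\infty$.
\end{prop}

Substituting these into Theorems \ref{Thm1} and \ref{Thm2} gives every case of \cite[Theorem 3.4]{RS}.

\begin{cor}
Let $0<q<p$, $1<p<\infty$ and $A_1<\infty$. Then (\ref{Fourier}) holds in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item one of \ref{a}--\ref{h} holds;
\item $A_2<\infty$;
\item $p\le2$ and $A_3<\infty$;
\item $q<2<p$ and $A_3+A_4<\infty$.
\end{enumerate}
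\end{cor}

\section{An example}\label{Example}

When $1<q<2<p$, some hypothesis beyond (\ref{Hardy}) is needed. This was shown for $n=1$ in \cite[Example 7.3]{RS}, by repeated use of van der Corput's lemma. The same weights can be handled with the complex Gaussians that are commonly used to show that the Hausdorff--Young inequality fails for $p>2$; see \cite{W}.

\begin{ex}
Let $1<q<2<p<\infty$ and choose $a,b\in(0,1)$ with $1/2<b/q<a/p'<1/q$. For $U(y)=(1+|y|^n)^{b-1}$ and $W(x)=|x|^{n(1-a)(p-1)}$, inequality (\ref{Hardy}) holds and (\ref{Fourier}) fails.
\end{ex}

\begin{proof}
If $\omega$ is the volume of the unit ball, then $u(t)=(1+t/\omega)^{b-1}$ and $\sigma(t)=(t/\omega)^{a-1}$. H\"older's inequality gives $\int_0^{1/x}g\le c\,x^{-a/p'}\|g\|_{p,w}$, and $x^{-aq/p'}u(x)$ is integrable because $b<aq/p'<1$. Thus (\ref{Hardy}) holds.

For real $\lambda$ let $f_\lambda(x)=e^{-\pi(1+i\lambda)|x|^2}$ and $\rho=(1+\lambda^2)^{1/2}$. The norm $\|f_\lambda\|_{p,W}$ is finite and independent of $\lambda$, while $|\hat f_\lambda(y)|=\rho^{-n/2}e^{-\pi|y|^2/\rho^2}$. Integrating over $|y|<\rho$, we find
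\[
\|\hat f_\lambda\|_{q,U}^q\ge e^{-\pi q}\rho^{-nq/2}\cdot\omega\rho^n(2\rho^n)^{b-1}=c'\rho^{n(b-q/2)},
\]
which tends to infinity with $\lambda$.
\end{proof}

\end{document}
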